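# Sets with few inner products: the spherical bound without the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose each vector of a finite set $X\subset\mathbb R^d$ has at most $s$ inner products with the other vectors of $X$. Deza and Frankl proved $|X|\le\binom{d+s}{s}$, and Nozaki refined this in terms of the concentric spheres that support $X$. We show that the smaller Delsarte–Goethals–Seidel bound for a single sphere holds with no assumption on the norms, for $s=2$ and all $d\ge2$, and for $s\ge3$ and all large $d$. In the latter case we improve that bound by at least $c_sd^{(2s-1)/5}$, which is new even on the sphere. We also show that, for all $d,s\ge 2$, such a set never attains Nozaki's bound on two or more spheres.

## 1. Known and new results

For a finite set $X\subset\mathbb R^d$ and $x\in X$, put
$$A(x)=\{(x,y):y\in X,\ y\ne x\},\qquad A(X)=\bigcup_{x\in X}A(x).$$
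Call $X$ an *$s$-inner product set* if $|A(X)|=s$. More generally, call it a *locally $s$-inner product set* if $|A(x)|\le s$ for all $x$. On a sphere centred at the origin, $s$-inner product sets are the spherical $s$-distance sets.

Let $P_k$ be the space of real polynomials of degree at most $k$ on $\mathbb R^d$, and let $P_k(\mathcal S)$ be its restriction to a set $\mathcal S$. Put
$$M=M(d,s)=\binom{d+s-1}{s}+\binom{d+s-2}{s-1}=\dim P_s-\dim P_{s-2}.$$

### Previous results

* Deza and Frankl [DF] proved $|X|\le\binom{d+s}{s}$ for vectors of arbitrary norms.
* Nozaki [N1, Theorem 3.1(1)] proved $|X|\le\dim P_s(\mathcal S)$ for locally $s$-inner product sets on a union $\mathcal S$ of spheres centred at the origin. If two of the spheres have positive radius, this bound is at least $M+\binom{d+s-3}{s-2}$. He excluded equality for non-antipodal $s$-inner product sets on two spheres when $s=2,3$ [N1, §4].
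* On one sphere, Delsarte, Goethals and Seidel [DGS] proved $|X|\le M$. Nozaki and Shinohara [NS] treated the local version and its equality case. By Bannai and Damerell [BD], the bound improves to $M-1$ for $d,s\ge3$.
* For spherical two-distance sets with $d\ge7$, Glazyrin and Yu [GY] showed that the maximum is $d(d+1)/2$, except possibly when $d+3$ is an odd square.

For $s\ge3$, the further spherical bounds that I know concern individual dimensions [MN, LY] or depend on the values of the inner products [NS, GY]. I know of no unconditional bound below $M-1$ in all large dimensions. For the dual problem, Glazyrin and Nozaki [GN] recently excluded spherical $2s$-designs with $M+1$ points in large dimensions.

### New results

**Theorem A.** *For every $s\ge3$ there are $c_s>0$ and $d_0(s)$ such that, for $d\ge d_0(s)$, every locally $s$-inner product set $X\subset\mathbb R^d$ satisfies*
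$$|X|\le\binom{d+s-1}{s}+\binom{d+s-2}{s-1}-c_s\,d^{(2s-1)/5}.$$

The constants in Theorem A are not computed. The next result is explicit and holds in every dimension $d\geq 2$.

**Theorem B.** *Let $d,s\ge2$. Let $\mathcal S$ be a finite union of spheres centred at the origin, where $\{0\}$ counts as a sphere. Let $X\subset\mathcal S$ be a locally $s$-inner product set.*

1. *If at least two of the spheres have positive radius, then*
$$|X|\le\dim P_s(\mathcal S)-\frac12\binom{d+s-4}{s-2}.$$
2. *If $\mathcal S$ consists of the origin and one other sphere, then $|X|\le\dim P_s(\mathcal S)-1$.*

This extends the non-existence theorems of [N1, §4] to all $s\ge2$, to any number of spheres greater than one, and to the local condition. Since $\mathcal S$ may always be enlarged, part 1 also shows that the Deza–Frankl bound is never attained for $d,s\ge2$. For $s=2$ it gives the following.

**Corollary C.** *For $d\ge2$, every locally $2$-inner product set in $\mathbb R^d$ has at most $M(d,2)=d(d+3)/2$ points.*

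This is sharp for $d=2,6,22$, by the tight spherical $4$-designs in [DGS].

Nozaki's bound also holds for *inside* $s$-inner product sets, where each $x$ is compared only with vectors of norm at most $|x|$. Theorem B cannot extend to that class, because the vertices and edge midpoints of a regular simplex form an inside $2$-inner product set with $\binom{d+2}{2}$ points [N1, §5].

### Method

Interpolation on a nearly extremal set produces a linear functional whose moment matrix agrees in its top degrees, up to small rank, with that of the sphere. We use this to show that almost all points lie on one sphere, and that the remaining points cost more dimensions than they contribute. If the rank is very small, the inner products must be those of a tight $2s$-design, which is arithmetically impossible.

## 2. Preliminaries

Let $\mathrm{Hom}_k$ and $\mathrm{Harm}_k$ be the spaces of homogeneous and of homogeneous harmonic polynomials of degree $k$ in $\xi_1,\dots,\xi_d$. Spaces with negative index are zero. Write
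$$q=\sum_i\xi_i^2,\qquad \ell_x(\xi)=(x,\xi).$$

Give polynomials the inner product in which different degrees are orthogonal and $\langle g,h\rangle=g(\partial)h/k!$ on $\mathrm{Hom}_k$. Then $\langle h,\ell_x^k\rangle=h(x)$ for $h\in\mathrm{Hom}_k$, and the decomposition $\mathrm{Hom}_k=\mathrm{Harm}_k\oplus q\,\mathrm{Hom}_{k-2}$ is orthogonal. Let $\pi_k$ be the orthogonal projection onto $\mathrm{Harm}_k$.

Let $\sigma(g)$ be the average of $g$ over the unit sphere, and put $\kappa_k=d(d+2)\cdots(d+2k-2)/k!$. For $h\in\mathrm{Harm}_k$,
$$\kappa_k\,\sigma(hg)=\langle h,g\rangle\qquad(g\in P_k),\tag{1}$$
$$\kappa_{k+1}\,\sigma(h\ell_x^{k+2})=\tfrac{k+2}{2}\,|x|^2\langle h,\ell_x^k\rangle.\tag{2}$$
Both follow by comparing degrees in $x$ in the identity $\mathbb E[h(\xi)e^{(x,\xi)}]=e^{|x|^2/2}h(x)$, where $\xi$ is a standard Gaussian vector. Here one uses that $\mathbb E=m!\,\kappa_m\sigma$ on $\mathrm{Hom}_{2m}$.

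The reproducing kernel of $P_s(S^{d-1})$ is given by the polynomial (see [DGS, BD])
$$K=C_s+C_{s-1},\qquad C_n(t)=\sum_{i\le n/2}(-1)^i\frac{(d/2)_{n-i}}{i!\,(n-2i)!}(2t)^{n-2i},\tag{3}$$
where $(a)_m$ is the rising factorial. That is,
$$\sigma(K(\ell_x)g)=g(x)\qquad(g\in P_s,\ |x|=1).\tag{4}$$
Note that $K(t)=\kappa_st^s+\kappa_{s-1}t^{s-1}+\cdots$ and $K(0)\ne0$.

Put $W(X)=\{g\in P_s:g|_X=0\}$. The following is the argument of [N1], which uses Koornwinder's method.

**Lemma 1.** *A locally $s$-inner product set satisfies $|X|=\dim P_s-\dim W(X)$.*

*Proof.* If $y\ne x$ and $|y|\le|x|$, then $(x,y)<|x|^2$. So the product of $\ell_x-\alpha$ over all $\alpha\in A(x)$ with $\alpha<|x|^2$ vanishes at every such $y\in X$, and not at $x$. When $X$ is ordered by norm, these polynomials have a nonsingular triangular evaluation matrix. Hence the restriction map $P_s\to\mathbb R^X$ is onto. ∎

## 3. Proof of Theorem B

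**Part 1.** Let $W=W(X)$, and let $I\subset W$ consist of the polynomials vanishing on $\mathcal S$. By Lemma 1,
$$\delta:=\dim P_s(\mathcal S)-|X|=\dim W/I.$$
Put $U=\mathrm{Hom}_s\cap W^\perp$. For each $x\in X$, choose a monic polynomial $F_x$ of degree $s$ vanishing on $A(x)$. Let $X_0=\{x\in X:F_x(|x|^2)=0\}$.

For $x\in X_0$ we have $F_x(\ell_x)\in W$. So every $g\in U$ satisfies $g(x)=\langle g,F_x(\ell_x)\rangle=0$ on $X_0$, and therefore
$$g-\sum_{x\in X\setminus X_0}g(x)\frac{F_x(\ell_x)}{F_x(|x|^2)}\in W.$$
Pairing with $h\in U$ gives
$$\langle g,h\rangle=\sum_{x\in X\setminus X_0}\frac{g(x)h(x)}{F_x(|x|^2)}\qquad(g,h\in U).\tag{5}$$
Thus, on $U$, the inner product depends only on the product $gh$.

Every element of $I$ is divisible by $(q-r_1^2)(q-r_2^2)$ for two distinct positive radii $r_1,r_2$. Its component of degree $s$ is therefore divisible by $q^2$. For $p\in\mathrm{Harm}_{s-1}$ we have $\Delta^2(\xi_ip)=0$, so $\xi_ip\perp I$. Consequently
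$$V=\{p\in\mathrm{Harm}_{s-1}:\xi_1p,\ \xi_2p\in U\}$$
has codimension at most $2\delta$ in $\mathrm{Harm}_{s-1}$.

Let $J=\xi_2\partial_1-\xi_1\partial_2$, acting on $\mathrm{Harm}_{s-1}$. For $p,p'\in V$, equation (5) gives
$$0=s\langle\xi_1p,\xi_2p'\rangle-s\langle\xi_2p,\xi_1p'\rangle=\langle p,Jp'\rangle.$$
So $JV\subset V^\perp$, and $\operatorname{rank}J\le2\operatorname{codim}V\le4\delta$. This step is in the spirit of Strassen's commutator bound for tensor rank.

To compute the rank, identify $\mathrm{Harm}_{s-1}$ with $\mathrm{Hom}_{s-1}/q\,\mathrm{Hom}_{s-3}$, complexify, and put $z=\xi_1+i\xi_2$. The monomials in $z,\bar z,\xi_3,\dots,\xi_d$ not divisible by $z\bar z$ form an eigenbasis for $J$. The eigenvalue is nonzero exactly when $z$ or $\bar z$ occurs. Hence $\operatorname{rank}J=2\binom{d+s-4}{s-2}$, which proves part 1.

**Part 2.** Rescale so that $\mathcal S=\{0\}\cup S^{d-1}$. Then $\dim P_s(\mathcal S)=M+1$. If $|X|=M+1$, Lemma 1 forces $X=\{0\}\cup X_1$ with $X_1\subset S^{d-1}$ and $|X_1|=M$.

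A locally $s$-inner product set of $M$ points on $S^{d-1}$ is a tight spherical $2s$-design [NS]. The inner products of such a design are zeros of $K$ [DGS], so they are nonzero. But $0\in A(x)$ for every $x\in X_1$, because $0\in X$. Thus $X_1$ is a locally $(s-1)$-inner product set, and $|X_1|\le M(d,s-1)<M$. This is a contradiction. ∎

## 4. Dimension estimates

From now on $s\ge3$ is fixed and $d$ is sufficiently large in terms of $s$. The constants in $O(\cdot)$, $\ll$ and $\gg$ depend only on $s$. Every $o(\cdot)$ refers to $d\to\infty$, uniformly in the other data.

A *Hilbert function* means that of a polynomial ring modulo a homogeneous ideal. We need a crude form of Macaulay's growth theorem.

**Lemma 2.** *A Hilbert function $H$ satisfies $H(m)\le(k!\,H(k))^{m/k}$ for $1\le k\le m$. If the ring has $d$ variables, then also*
$$s!\,H(s)\le\big((s-1)!\,H(s-1)\big)^{s/(s-1)}+O(d^{s-1}).$$

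*Proof.* Fix a monomial order. The number $H(k)$ counts the standard monomials of degree $k$, and divisors of standard monomials are standard. Let $T_k$ be the set of tuples $(i_1,\dots,i_k)$ for which $\xi_{i_1}\cdots\xi_{i_k}$ is standard. Then $H(k)\le|T_k|\le k!\,H(k)$.

Deleting any coordinate maps $T_{k+1}$ into $T_k$. The Loomis–Whitney inequality [LW] therefore gives $|T_{k+1}|^k\le|T_k|^{k+1}$, and the first claim follows. For the second, all but $O(d^{s-1})$ monomials of degree $s$ are squarefree, so $|T_s|\ge s!\,H(s)-O(d^{s-1})$. ∎

For a space $V$ of polynomials, let $\partial V$ be the span of the first partial derivatives of its elements. A product of spaces means the span of the products.

**Lemma 3.** *Let $V$ be a subspace of $\mathrm{Hom}_k$, where $0\le k\le s$.*

(a) *For $0\le j\le s-k$, we have $\dim\pi_{k+j}(\mathrm{Hom}_j\cdot V)\gg d^j\dim\pi_kV$.*

(b) *We have $\dim V-\dim\pi_kV\ll d^{-1}\dim\partial V$.*

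*Proof.* (a) By iteration it suffices to treat $j=1$. Identify $\pi_kV$ with the image of $V$ modulo $q$. Each class modulo $q$ has a unique representative of degree at most one in $\xi_1$. Choose a basis of the image whose representatives have distinct leading monomials, and multiply these by $\xi_2,\dots,\xi_d$. The products are again such representatives, and each leading monomial occurs at most $k+1$ times. So they span a space of dimension at least $\frac{d-1}{k+1}\dim\pi_kV$.

(b) Put $V^{(j)}=V\cap q^j\mathrm{Hom}_{k-2j}$ and $G_j=q^{-j}V^{(j)}$. The image of $G_j$ modulo $q$ has dimension $\dim V^{(j)}/V^{(j+1)}$. For $j\ge1$,
$$\partial_i(q^jg)=q^{j-1}(2j\,\xi_ig+q\,\partial_ig).$$
Thus $q^{1-j}\partial V^{(j)}$ and $\mathrm{Hom}_1\cdot G_j$ have the same image modulo $q$. By (a),
$$\dim\partial V\gg d\,\dim V^{(j)}/V^{(j+1)}.$$
Sum over $1\le j\le k/2$ and use $\dim V^{(1)}=\dim V-\dim\pi_kV$. ∎

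For a finite set $Z\subset\mathbb R^d\setminus\{0\}$, put
$$E_k(Z)=\operatorname{span}\{\ell_z^k:z\in Z\},\qquad\eta_k(Z)=\dim E_k(Z).$$
The number $\eta_k(Z)$ is also the dimension of the restriction of $\mathrm{Hom}_k$ to $Z$, so it is a Hilbert function. It is nondecreasing in $k$, as one sees by multiplying by a linear form with no zero on $Z$. In particular,
$$\dim P_k(Z)\le(k+1)\,\eta_k(Z).\tag{6}$$

**Lemma 4.** *Let $Z\subset\mathbb R^d\setminus\{0\}$ be finite and $0\le k\le s$.*

(a) *We have $\dim\pi_kE_k(Z)\ge\eta_k(Z)/2$.*

(b) *For $1\le j\le s-k$, the polynomials $\pi_{k+j}(\ell_z^kp)$ with $z\in Z$, $p\in\mathrm{Hom}_j$ and $p(z)=0$ span a space of dimension $\gg d^j\eta_k(Z)$.*

(c) *If $Z$ is a locally $s$-inner product set, then $|Z|\le\eta_s(Z)+O(d^{s-1})$, and $|Z|\ll\eta_k(Z)^{s/k}$ for $k\ge1$.*

*Proof.* (a) The case $k=0$ is trivial. Otherwise $\partial E_k(Z)\subset E_{k-1}(Z)$ has dimension at most $\eta_k(Z)$, and Lemma 3(b) applies.

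(b) Use only $\eta_k(Z)$ points $z$ whose powers $\ell_z^k$ form a basis of $E_k(Z)$. Without the condition $p(z)=0$, the span has dimension $\gg d^j\eta_k(Z)$, by (a) and Lemma 3(a). The condition loses at most one dimension for each of these points.

(c) Lemma 1 gives $|Z|=\dim P_s(Z)\le\eta_s(Z)+\dim P_{s-1}$. Also $|Z|\ll\eta_s(Z)\ll\eta_k(Z)^{s/k}$, by (6) and Lemma 2. ∎

For a linear functional $\mu$ on polynomials, let $\operatorname{rk}_\mu(U,V)$ be the rank of the bilinear form $(g,h)\mapsto\mu(gh)$ on $U\times V$. The next lemma says that a small rank is detected by harmonic polynomials.

**Lemma 5.** *Let $(a,b)$ be $(s,s)$, $(s,s-1)$ or $(s-1,s-1)$. Suppose that $r=\operatorname{rk}_\mu(\mathrm{Harm}_a,\mathrm{Hom}_b)\le d^{s-3/2}$. Then*
$$\operatorname{rk}_\mu(\mathrm{Hom}_a,\mathrm{Hom}_b)\le2r,\qquad\operatorname{rk}_\mu(\mathrm{Hom}_{a+1},\mathrm{Hom}_{b-1})\ll r^{1+1/a}.$$

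*Proof.* Choose $\Phi\in\mathrm{Hom}_{a+b}$ with $\mu(g)=g(\partial)\Phi$ for $g\in\mathrm{Hom}_{a+b}$. The Hilbert function of the quotient by the ideal $\{g:g(\partial)\Phi=0\}$ is
$$H(k)=\dim\{g(\partial)\Phi:g\in\mathrm{Hom}_k\}=\operatorname{rk}_\mu(\mathrm{Hom}_k,\mathrm{Hom}_{a+b-k}).\tag{7}$$
Let $V=\{g(\partial)\Phi:g\in\mathrm{Hom}_b\}\subset\mathrm{Hom}_a$, and put $R=\dim V=H(b)=H(a)$. Then $\dim\pi_aV=r$. Hence
$$R\le r+\dim\mathrm{Hom}_{a-2}\ll d^{s-3/2},$$
so $R^{1/a}=o(d)$.

Since $b+1\in\{a,a+1\}$, Lemma 2 gives $\dim\partial V=H(b+1)\ll R^{1+1/a}$. By Lemma 3(b), $R-r\ll R\cdot R^{1/a}/d$, and so $R\le2r$. The second claim now follows from Lemma 2. ∎

## 5. An arithmetic obstruction

The next lemma combines two known ideas. One is the eigenvalue argument of Larman, Rogers and Seidel, as extended by Nozaki [LRS, N2]. The other is Bannai and Damerell's study of the reciprocals of the zeros of $K$ [BD]. No design property is assumed here.

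**Lemma 6.** *For large $d$, there is no $Z\subset S^{d-1}$ with $|Z|>2\dim P_{s-1}$ such that $K$ vanishes on $A(Z)$.*

*Proof.* Suppose such sets exist for infinitely many $d$, and let $d\to\infty$ along these values.

*The zeros of $K$.* Let $\mathrm{He}_s$ be the monic Hermite polynomial for the weight $e^{-z^2/2}$. Its zeros $\zeta_1<\dots<\zeta_s$ are symmetric about $0$. With $\varepsilon=d^{-1/2}$, formula (3) gives, coefficientwise,
$$s!\,\varepsilon^sK(\varepsilon z)=\mathrm{He}_s(z)+\varepsilon s\,\mathrm{He}_{s-1}(z)+O(\varepsilon^2)=\mathrm{He}_s(z+\varepsilon)+O(\varepsilon^2).$$
So $K$ has simple real zeros
$$\beta_i=\varepsilon\zeta_i-\varepsilon^2+O(\varepsilon^3).\tag{8}$$

Let $m=\lfloor s/2\rfloor$. We have $K(0)=\pm(d/2)_m/m!$, and $n-i\ge m$ in every term of (3) for $n\in\{s-1,s\}$. Hence the coefficients of $K/K(0)$ lie in $\mathbb Q[d]$. It follows that there is a positive integer $N$, independent of $d$, such that every $N/\beta_i$ is an algebraic integer.

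*Their conjugates.* Let $\lambda_i$ be the polynomial of degree $s-1$ with $\lambda_i(\beta_j)=\delta_{ij}$. The matrix $\big(\lambda_i((x,y))\big)_{x,y\in Z}$ has rank at most $\dim P_{s-1}<|Z|/2$. It equals $B_i+\lambda_i(1)I$, where $B_i$ is a $0$–$1$ matrix. Thus $-\lambda_i(1)$ is an eigenvalue of $B_i$ of multiplicity greater than $|Z|/2$, so it is rational. Moreover,
$$\lambda_i(1)=\frac{K(1)}{(1-\beta_i)K'(\beta_i)}.$$
If $\beta_j$ is conjugate to $\beta_i$ over $\mathbb Q$, we therefore have $\lambda_j(1)=\lambda_i(1)$.

On the other hand, $\lambda_i(1)/\lambda_j(1)\to\mathrm{He}_s'(\zeta_j)/\mathrm{He}_s'(\zeta_i)$. For $y=\mathrm{He}_s$, the equation $y''-zy'+sy=0$ gives $(y'^2+sy^2)'=2zy'^2$. So $|\mathrm{He}_s'(\zeta_i)|$ is strictly increasing in $|\zeta_i|$ (Sonin's argument). For large $d$, the only possible conjugates of $\beta_i$ are thus $\beta_i$ and $\beta_{s+1-i}$. Hence
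$$\frac1{\beta_i}+\frac1{\beta_{s+1-i}}\in\frac1N\mathbb Z.\tag{9}$$

*The case $s\ge4$.* If $\zeta_i\ne0$, the left side of (9) tends to $2/\zeta_i^2$, by (8). So the squares $y_1,\dots,y_m$ of the positive zeros of $\mathrm{He}_s$ are rational. They are algebraic integers with product $(2m-1)!!$ or $(2m+1)!!$. Hence they are distinct odd positive integers.

If $s=2m$, then $\mathrm{He}_s$ is proportional to $1-mz^2+\cdots$. This gives $\sum y_i^{-1}=m$, which is impossible for $m\ge2$.

If $s=2m+1$, then $\mathrm{He}_s(z)/z$ is proportional to $1-\frac m3z^2+\frac{m(m-1)}{30}z^4-\cdots$. This gives
$$\sum y_i^{-1}=\frac m3,\qquad\sum y_i^{-2}=\frac{m(2m+3)}{45}.$$
Since $m\ge2$, the first identity forces some $y_i=1$. Then $1<\sum y_i^{-2}<\pi^2/8<5/4$. But $m(2m+3)/45$ is less than $1$ for $m\le4$ and at least $13/9$ for $m\ge5$.

*The case $s=3$.* With $e=d+2$, the polynomial $K$ is proportional to $\frac{e(e+2)}3t^3+et^2-et-1$. Put $u=-1/\beta_2$. By (8) and (9), $u/e\to1$ and $u\in\frac1{2N}\mathbb Z$. The equation $K(\beta_2)=0$ reads
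$$(u-e)u^2-eu+\frac{e(e+2)}3=0.$$
So $u-e\to2/3$, and by discreteness $u=e+2/3$ for large $d$. The left side then equals $8e/9+8/27\ne0$, a contradiction. ∎

## 6. Sets with $s$ inner products in total

**Proposition 7.** *Let $X\subset\mathbb R^d\setminus\{0\}$ be a finite set with $|A(X)|\le s$ and $\dim W(X)\le4d^{s-2}$. Put*
$$\rho=\rho(X)=\dim\,(\pi_s+\pi_{s-1})W(X).$$
*Then $|X|\le M-\rho/2$ and $\rho\gg d^{(2s-1)/5}$.*

*Proof.* Write $W=W(X)$, and note that $\rho\le4d^{s-2}$. By Lemma 1,
$$|X|=(1+o(1))d^s/s!>\dim P_{s-1},$$
so $|A(X)|=s$. Put
$$F(t)=\prod_{\alpha\in A(X)}(t-\alpha)=\sum_{k=0}^sf_kt^k.$$

**Step 1: a functional close to the spherical average.** Let $X_0=\{x\in X:F(|x|^2)=0\}$. For $x\in X_0$ we have $F(\ell_x)\in W$, so $\pi_sE_s(X_0)\subset\pi_sW$. Lemma 4(a) and (c) give $|X_0|\ll\rho$. Define
$$L(g)=\sum_{x\in X\setminus X_0}\frac{g(x)}{F(|x|^2)},\qquad\mu=L-\kappa_s\sigma.$$
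For $g\in P_s$, the polynomial
$$g-\sum_{x\in X\setminus X_0}g(x)\frac{F(\ell_x)}{F(|x|^2)}$$
lies in $W(X\setminus X_0)$. That space contains $W$ with codimension $|X_0|$, so its images under $\pi_s$ and $\pi_{s-1}$ have dimension $\ll\rho$. Pairing with harmonic polynomials $h$, we obtain for $k\in\{s-1,s\}$:
$$\text{the form }\ \langle h,g\rangle-f_kL(hg)\ \text{ on }\mathrm{Harm}_k\times P_s\ \text{ has rank}\ll\rho.\tag{10}$$
Since $\dim\mathrm{Harm}_{s-1}\gg d^{s-1}$, this implies $f_{s-1}\ne0$.

For $k=s$, equations (1) and (10) give $\operatorname{rk}_\mu(\mathrm{Harm}_s,P_s)\ll\rho$. By Lemma 5,
$$\operatorname{rk}_\mu(\mathrm{Hom}_s,\mathrm{Hom}_s+\mathrm{Hom}_{s-1})\ll\rho,\qquad\operatorname{rk}_\mu(\mathrm{Hom}_{s+1},\mathrm{Hom}_{s-1})\ll\rho^{1+1/s}.\tag{11}$$

**Step 2: finding the sphere.** On $\mathrm{Harm}_{s-1}\times P_{s+1}$ define
$$\Lambda(h,g)=\kappa_s\,\sigma(hg_{s+1})+f_{s-1}^{-1}\langle h,g\rangle,$$
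where $g_{s+1}$ is the component of $g$ of degree $s+1$. Apply (10) on $P_s$ and (11) on $\mathrm{Hom}_{s+1}$. This shows that the form $\Lambda(h,g)-L(hg)$ has rank $\ll\rho^{1+1/s}$.

Take $g=F(\ell_x)\ell_u$, where $x\in X$ and $u\perp x$. This polynomial vanishes on $X$, so $L(hg)=0$. Differentiating (2), with $k=s-1$, with respect to $x$ in the direction $u$ gives
$$\kappa_s\,\sigma(h\ell_x^s\ell_u)=\tfrac{s-1}2|x|^2\langle h,\ell_x^{s-2}\ell_u\rangle.$$
Therefore
$$\Lambda(h,g)-L(hg)=\tfrac{s-1}2\,(|x|^2-c)\,\langle h,\ell_x^{s-2}\ell_u\rangle,\qquad c=-\frac{2f_{s-2}}{(s-1)f_{s-1}}.$$

Let $X'=\{x\in X:|x|^2\ne c\}$. By Lemma 4(b), applied to $X'$ with $k=s-2$ and $j=1$, the form has rank $\gg d\,\eta_{s-2}(X')$. Hence
$$\eta_{s-2}(X')\ll\rho^{1+1/s}/d\ll d^{-2/s}\rho.\tag{12}$$

If $g\in P_{s-2}$ vanishes on $X'$, then $(q-c)g$ lies in $W$ and in the kernel of $\pi_s+\pi_{s-1}$. By (6) and (12),
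$$\dim W\ge\rho+\dim P_{s-2}-(s-1)\eta_{s-2}(X')\ge\dim P_{s-2}+\rho/2.$$
Lemma 1 now gives the first assertion, $|X|\le M-\rho/2$.

**Step 3: the whole moment matrix of $\mu$ has small rank.** By (12), $\eta_{s-2}(X')=o(d^{s-2})$. Lemmas 2 and 4(c) give
$$\eta_{s-1}(X')=o(d^{s-1}),\qquad|X'|=o(d^s).$$
So $X_1=X\setminus X'$ has $\gg d^s$ points, and in particular $c>0$. Dilating $X$ leaves $\dim W$ and $\rho$ unchanged, and scales $c$ in the same way as the squared norms. We may therefore assume that $c=1$.

The value $\mu((q-1)gh)=L((q-1)gh)$ depends on $g$ only through its restriction to $X'$. Thus (6) gives
$$\operatorname{rk}_\mu((q-1)P_{s-2},P_s)\ll\rho,\qquad\operatorname{rk}_\mu((q-1)P_{s-1},P_s)=o(d^{s-1}).\tag{13}$$

Now write $\mu(hg)=\mu(h\,qg)-\mu(h(q-1)g)$. Since $\rho^{1+1/s}=o(d^{s-1})$, estimates (11) and (13) give
$$\operatorname{rk}_\mu(\mathrm{Harm}_{s-1},\mathrm{Hom}_{s-1})=o(d^{s-1}).$$
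On this pair of spaces, (1) and (10) show that $\mu(hg)$ differs by a form of rank $\ll\rho$ from
$$\big(f_{s-1}^{-1}-\kappa_s/\kappa_{s-1}\big)\langle h,g\rangle.$$
The form $\langle h,g\rangle$ has rank $\gg d^{s-1}$, so the scalar vanishes:
$$\kappa_sf_{s-1}=\kappa_{s-1}.\tag{14}$$
It follows that $\operatorname{rk}_\mu(\mathrm{Harm}_{s-1},\mathrm{Hom}_{s-1})\ll\rho$. By Lemma 5, also $\operatorname{rk}_\mu(\mathrm{Hom}_{s-1},\mathrm{Hom}_{s-1})\ll\rho$.

We have $P_s=\mathrm{Hom}_s+\mathrm{Hom}_{s-1}+(q-1)P_{s-2}$. Together with (11) and (13), this yields
$$R:=\operatorname{rk}_\mu(P_s,P_s)\ll\rho.\tag{15}$$

**Step 4: this rank cannot be very small.** Let $D=K-\kappa_sF$. By Lemma 6 applied to $X_1$, the polynomial $D$ is nonzero. By (14), its degree $l$ is at most $s-2$. Let $\gamma\ne0$ be its leading coefficient, and put
$$j=\lfloor(s-l)/2\rfloor\ge1,\qquad k=l+j.$$
Then $s-j-1\le k\le s-j$.

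Take $x\in X_1$, $p\in\mathrm{Hom}_j$ with $p(x)=0$, and $h\in\mathrm{Harm}_k$. The polynomial $F(\ell_x)p$ vanishes on $X$. Also $\sigma(K(\ell_x)ph)=0$ by (4), because $\deg(ph)\le s$. Hence, by (1),
$$\mu(F(\ell_x)\,p\,h)=\sigma(D(\ell_x)\,p\,h)=\gamma\kappa_k^{-1}\langle h,\ell_x^lp\rangle.\tag{16}$$
We use this identity in two ways.

First fix $x$, and factor $F=F_1F_2$ with $\deg F_1=s-j$ and $\deg F_2=j$. Both $F_1(\ell_x)p$ and $F_2(\ell_x)h$ lie in $P_s$. So (16), as a form in $(p,h)$, has rank at most $R$. Lemma 4(b) with $Z=\{x\}$ gives
$$R\gg d^j.\tag{17}$$

Next let $x$ range over $X_1$. We have $\eta_l(X_1)\gg d^l$, by Lemma 4(c) if $l\ge1$ and trivially if $l=0$. So (16) and Lemma 4(b) give $\operatorname{rk}_\mu(P_{s+j},P_{s-j})\gg d^k$. After homogenising with one extra variable, $i\mapsto\operatorname{rk}_\mu(P_i,P_{2s-i})$ is a Hilbert function, as in (7). Lemma 2 therefore gives $R^{(s+j)/s}\gg d^k$, whence
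$$R\gg d^{\,s(s-j-1)/(s+j)}.\tag{18}$$

If $j\ge(2s-1)/5$, we use (17). Otherwise $1\le j\le(2s-2)/5$, so $s\ge4$, and we use (18). For $s=4$ we have $j=1$, and the exponent is $8/5>7/5$. For $s\ge5$ the exponent is at least
$$\frac{s(3s-3)}{7s-2}>\frac{2s-1}5,$$
because $s^2-4s-2>0$. In all cases, (15) gives $\rho\gg R\gg d^{(2s-1)/5}$. ∎

## 7. Proof of Theorem A

Deleting the origin loses at most one point, which can be absorbed by decreasing $c_s$. So assume $0\notin X$. Since $(2s-1)/5\le s-2$, we may also assume $|X|\ge M-d^{s-2}$. Then Lemma 1 gives
$$|X|=(1+o(1))d^s/s!,\qquad\dim W(X)\le3d^{s-2}.$$

We first show that almost all points use the same $s$ inner products. For $T\subset\mathbb R$, put
$$X_T=\{x\in X:A(x)\cap T\ne\emptyset\}.$$
For $y\in X_T$, choose a monic polynomial $G_y$ of degree $s-1$ vanishing on $A(y)\setminus T$. If $z\in X\setminus X_T$, then $(y,z)\in A(y)\cap A(z)\subset A(y)\setminus T$. Thus
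$$G_y(\ell_y)\ \text{ vanishes on }X\setminus X_T.\tag{19}$$
The leading forms of these polynomials span $E_{s-1}(X_T)$. Rank–nullity for the restriction of $P_{s-1}$ to $X\setminus X_T$ therefore gives
$$\eta_{s-1}(X_T)+\eta_{s-1}(X\setminus X_T)\le\dim P_{s-1}.$$

By Lemma 4(c) and the second part of Lemma 2, every $Z\subset X$ with $|Z|=a|X|$ satisfies
$$\eta_{s-1}(Z)\ge\big(a^{1-1/s}-o(1)\big)\frac{d^{s-1}}{(s-1)!}.$$
With $a=|X_T|/|X|$, we obtain, uniformly in $T$,
$$a^{1-1/s}+(1-a)^{1-1/s}\le1+o(1).$$
The left side is continuous and exceeds $1$ on $(0,1)$. Hence there is $\epsilon=o(1)$ such that
$$\text{for every }T,\qquad|X_T|\le\epsilon|X|\quad\text{or}\quad|X_T|\ge(1-\epsilon)|X|.\tag{20}$$

Take $d$ so large that $(s+1)\epsilon<1$. Call $\alpha\in A(X)$ *rare* if $|X_{\{\alpha\}}|\le\epsilon|X|$. At most $s$ values are not rare, since otherwise (20) would give a point $x$ with $|A(x)|\ge s+1$.

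Now let $T$ be the set of all rare values, and put $Y=X_T$ and $Z=X\setminus Y$. Build $T$ from the empty set, one value at a time. Each step adds at most $\epsilon|X|$ points to $X_T$, and $2\epsilon<1-\epsilon$. So the first alternative in (20) holds at every step. We conclude that
$$|Y|\le\epsilon|X|=o(d^s),\qquad|A(Z)|\le s.$$

It remains to account for the points of $Y$. By (19), $W(Z)$ contains $G_y(\ell_y)\,\mathrm{Hom}_1$ for every $y\in Y$. Define $\rho(Z)$ as in Proposition 7. Lemmas 3(a), 4(a) and 4(c) give
$$\rho(Z)\ge\dim\pi_s\big(\mathrm{Hom}_1\cdot E_{s-1}(Y)\big)\gg d\,\eta_{s-1}(Y)\gg d\,|Y|^{1-1/s}.$$
Since $|Y|^{1/s}=o(d)$, it follows that
$$|Y|\le\tfrac14\rho(Z)\le\tfrac14\dim W(Z).$$
By Lemma 1, $\dim W(Z)=\dim W(X)+|Y|$. Hence $\dim W(Z)\le4d^{s-2}$, and Proposition 7 applies to $Z$. Therefore
$$|X|=|Z|+|Y|\le M-\tfrac12\rho(Z)+\tfrac14\rho(Z)\le M-c_s\,d^{(2s-1)/5}.\qquad∎$$

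**Remark.** We do not claim that the exponent is optimal. The centroids of the faces with $s$ vertices of a regular simplex form an $s$-inner product set with $\binom{d+1}{s}=M-O(d^{s-1})$ points. So the best possible exponent in Theorem A lies between $(2s-1)/5$ and $s-1$.
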